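\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\cZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathbb{Q}}
\newcommand{\lA}{\mathcal{A}}
\newcommand{\lB}{\mathcal{B}}
\newcommand{\lC}{\mathcal{C}}
\newcommand{\lD}{\mathcal{D}}
\newcommand{\lH}{\mathcal{H}}
\newcommand{\lN}{\mathcal{N}}
\newcommand{\lO}{\mathcal{O}}
\newcommand{\lP}{\mathcal{P}}
\newcommand{\lS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ts}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\fl}{fl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
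\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Classification of semistable sheaves on Kodaira curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify (semi)stable sheaves on all non-multiple Kodaira fibres, including
the reducible and the non-reduced ones, for every polarization and every slope
and in any characteristic. A Euclidean algorithm reduces the problem to rank
one, and the semistable sheaves are then identified with finite length modules
over explicit algebras. The stable sheaves are classified on the multiple fibres
as well. Among reduced Gorenstein curves with trivial dualizing sheaf, the
reduction to rank one holds precisely for those with planar singularities.
\end{abstract}

\section{Introduction}
Semistable sheaves on an elliptic curve have been known since the work of Atiyah
\cite{At}. For a rational curve with one node they were classified by Mozgovoy
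\cite{Mo}. He expressed the (semi)stability of the indecomposable sheaves of
Drozd and Greuel \cite{DG} through chains and cycles of integers and reduced the
problem to degree zero by a Euclidean algorithm. Burban and Kreu\ss ler
\cite{BK} proved that on any integral curve of genus one the semistable sheaves
of a given slope form a category equivalent to that of torsion sheaves.

The remaining degenerations of elliptic curves are reducible or non-reduced, and
on reducible curves the answer depends on the polarization. L\'opez Mart\'in
\cite{LM} studied sheaves of rank one on the reduced Kodaira fibres. Hern\'andez
Ruip\'erez, L\'opez Mart\'in, S\'anchez G\'omez and Tejero Prieto \cite{HLST}
showed that the twist by the structure sheaf preserves semistability on
Gorenstein curves of genus one with trivial dualizing sheaf, and they settled the
case of degree zero on cycles of projective lines. Lowrey \cite{Lo} found the
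stable sheaves of all slopes on a cycle, for the polarization of degree one on
each component. Yoshioka \cite{Yo} related semistable sheaves on the fibres of an
elliptic surface to perverse coherent sheaves on a second surface, obtained from
a moduli space with rational double points. Karube \cite{Kar} described a
component of the space of Bridgeland stability conditions on a reducible fibre.

In this paper we treat all Kodaira curves, all polarizations and all slopes, over
an algebraically closed field $k$ of arbitrary characteristic. The answer is
given in terms of the curve itself and is computed from the polarization by a
simple rule.

Let $X=\sum_{i=1}^nm_iC_i$ be a Kodaira curve on a surface $S$ (see Definition
\ref{def:kodaira}). The class of a coherent sheaf $F$ is $[F]=(c(F),\chi(F))$,
where $c(F)=\sum r_iC_i$ and $r_i$ is the length of $F$ at the generic point of
$C_i$. We regard $\theta\in\cQ^n$ as the linear function on such divisors with
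$\theta(C_i)=\theta_i$. A sheaf $F$ is called $\theta$-semistable if
$$\chi(F)=\theta(c(F)),\qquad \chi(F')\le\theta(c(F'))\quad\text{for all }F'\subset F.$$
It is $\theta$-stable if it is nonzero and the inequality is strict for
$0\ne F'\ne F$. The sheaves of slope $\mu$ that are (semi)stable in the sense of
Simpson for a polarization $H$ are obtained by taking
$\theta_i=\mu\deg H|_{C_i}$. We denote by $\lC_\theta$ the abelian category of
$\theta$-semistable sheaves on $X$ and write
$$\theta(X)=d/r,\qquad r>0,\quad\gcd(r,d)=1.$$

Put $s_i(D)=D+(C_i\cdot D)C_i$ and $s_i\theta=\theta\circ s_i$. Let $G$ be the
group of transformations of $\cQ^n$ generated by the $s_i$ and the translations
by $\cZ^n$. The $G$-orbit of $r\theta$ contains a vector $\eta$ with all
$\eta_i\ge0$ and $\eta(X)=1$. Choose any such vector and put
$$J=\{i\mid\eta_i=0\},\qquad X_J=\bigcup_{j\in J}C_j.$$
Let $\pi:S\to Y$ contract the connected components of $X_J$ to rational double
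points. Then $X=\pi^*\bar X$ for a Cartier divisor $\bar X$ on $Y$. Given a
closed point $y\in\bar X$, let $R=\widehat\lO_{Y,y}$, let $t\in R$ be an equation
of $\bar X$, and let $M$ be the sum of the indecomposable reflexive $R$-modules.
Define
$$A_y=\End_R(M)/(t),$$
and let $\fl A_y$ be the category of $A_y$-modules of finite length. Our main
result is

\begin{theorem}\label{thm:main1}
For every Kodaira curve $X$ and every $\theta\in\cQ^n$ there are equivalences of
abelian categories
$$\lC_\theta\simeq\lC_{r\theta}\simeq\bigoplus_{y\in\bar X}\fl A_y.$$
\end{theorem}

If $y=\pi(x)$ with $x\notin X_J$, then $A_y=\widehat\lO_{X,x}$. In particular,
for $J=\emptyset$ we get the category of torsion sheaves on $X$. This is always
the case for $n=1$, where we recover the classification of \cite{Mo,BK}. In
characteristic zero $R=k[[u,v]]^\Gamma$ for a finite group
$\Gamma\subset\mathrm{SL}_2(k)$, and $A_y$-modules are the same as
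$\Gamma$-equivariant modules over $k[[u,v]]/(t)$.

The classes of (semi)stable sheaves have a purely numerical description, which is
valid for multiple fibres too. Put $v=(rX,d)$ and
$$\Sigma_\theta=\Bigl\{(D,\chi)\in\bigoplus\cZ C_i\oplus\cZ\Bigm|
D>0,\ D^2\ge-2,\ \chi=\theta(D)\Bigr\}.$$

\begin{theorem}\label{thm:main2}
Let $X$ be a Kodaira curve and let $m\ge1$. The following assertions hold for
sheaves on $mX$.
\begin{enumerate}
\item The $\theta$-stable sheaves of class $v$ are in bijection with the closed
points of the non-empty set $X\setminus X_J$.
\item Every element $(D,\chi)\in\Sigma_\theta$ with $D^2=-2$ that is not a sum of
two or more elements of $\Sigma_\theta$ is the class of exactly one
$\theta$-stable sheaf. The number of these sheaves is $|J|$ plus the number of
connected components of $X_J$. There are no $\theta$-stable sheaves besides these
and the ones in \textup{(1)}.
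\item A nonzero class contains a $\theta$-semistable sheaf if and only if it is a
sum of elements of $\Sigma_\theta$. The S-equivalence classes of
$\theta$-semistable sheaves of class $hv$ are in bijection with the effective
zero-cycles of degree $h$ on $\bar X$.
\end{enumerate}
\end{theorem}

For $m>1$ we do not describe the whole category of semistable sheaves. Also, the
bijections above concern closed points, and we make no claim about the scheme
structure of moduli spaces.

It is natural to ask whether the reduction to rank one holds on all the curves
considered in \cite{HLST}. The answer is negative, and for reduced curves our
hypothesis is optimal.

\begin{theorem}\label{thm:main3}
Let $X$ be a connected reduced projective Gorenstein curve with
$\omega_X\simeq\lO_X$. The categories $\lC_\theta$ and $\lC_{r\theta}$ are
equivalent for all $\theta$ if and only if the singularities of $X$ are planar.
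\end{theorem}

In Section \ref{sec:ss} we give a criterion for a derived equivalence to preserve
semistability.

In Section \ref{sec:red} we apply it to the spherical twists of Seidel and Thomas
\cite{ST} and run the Euclidean algorithm. The twists along $(-2)$-curves were
used on Kodaira fibres by Karube \cite{Kar} and Arai \cite{Ara}. For ample
parameters, Proposition \ref{prp:twist} is essentially contained in \cite{HLST}.

In Section \ref{sec:class} we prove Theorems \ref{thm:main1} and \ref{thm:main2},
using the perverse sheaves of Bridgeland \cite{Br} and their description by Van
den Bergh \cite{VdB}. The idea that perverse sheaves and affine Dynkin diagrams
should appear in this problem is due to Yoshioka \cite{Yo}.

In Section \ref{sec:cyc} we extend the combinatorial criterion of \cite{Mo} to
all cycles of projective lines and list the indecomposable semistable sheaves on
them. In Section \ref{sec:nonplanar} we prove Theorem \ref{thm:main3}.

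\section{Semistable sheaves}\label{sec:ss}

\begin{definition}\label{def:kodaira}
A Kodaira curve is a connected effective divisor $X=\sum_{i=1}^nm_iC_i$ on a
smooth projective surface $S$, with distinct integral components $C_i$, such that
$X\cdot C_i=K_S\cdot C_i=0$ for all $i$ and $\gcd(m_1,\dots,m_n)=1$.
\end{definition}

These are the curves of types $I_n$, $II$, $III$, $IV$, $I_n^*$, $II^*$, $III^*$,
$IV^*$. Every fibre of a relatively minimal genus one fibration is a multiple of
such a curve, but we do not assume that a fibration exists. We write $\lO=\lO_X$.
It is known (see \cite[Ch.~7]{Bad}) that $H^0(\lO)=k$ and $\omega_X\simeq\lO$.
Hence
\begin{equation}\label{eq:serre}
\Ext^j_X(F,\lO)\simeq H^{1-j}(F)^*
\end{equation}
for all coherent sheaves $F$ on $X$.

If $n>1$, the $C_i$ are smooth rational curves and $(-C_i\cdot C_j)$ is an affine
Cartan matrix of type $ADE$. For all $n$, some $m_i$ equals $1$, and for
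$D\in\bigoplus\cZ C_i$ the number $D^2$ is even and non-positive and vanishes only
for $D\in\cZ X$. Let $W$ be the group generated by the $s_i$. It fixes $X$. It is
trivial for $n=1$ and is the affine Weyl group otherwise. Thus every $\theta$
with $\theta(X)>0$ is $W$-conjugate to a vector $\theta'\ge0$, that is, to one
with non-negative entries (see \cite[Propositions 3.12 and 5.8]{Kac}). In
particular, the vector $\eta$ of the introduction exists.

Let $\Lambda=\bigoplus\cZ C_i\oplus\cZ$, with the quadratic form
$(D,\chi)\mapsto D^2$. Define
$$w_\theta(D,\chi)=\chi-\theta(D),\qquad w_\theta(F)=w_\theta([F]).$$

In the rest of this section $\lA$ is either $\Coh X$ or the category of coherent
sheaves on $S$ with set-theoretic support in $X$. Accordingly, $\lD$ is either
$D^b(X)$ or the full subcategory of $D^b(S)$ of complexes with cohomology in
$\lA$.

\begin{definition}
Let $\lA^+_\theta\subset\lA$ consist of the sheaves all of whose quotients
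satisfy $w_\theta\ge0$. Let $\lA^-_\theta\subset\lA$ consist of the sheaves all
of whose subsheaves satisfy $w_\theta\le0$.
\end{definition}

The $\theta$-semistable sheaves form the category $\lA^+_\theta\cap\lA^-_\theta$.
It is abelian and closed under extensions. Its nonzero objects are pure of
dimension one, so it is a category of finite length. Its simple objects are the
stable sheaves.

For a sheaf $F$ on $S$, let $\sigma_F:F\to F(X)$ be the multiplication by the
canonical section of $\lO_S(X)$. It is natural in $F$, and it vanishes if and
only if $F$ is an $\lO_X$-module.

\begin{lemma}\label{lmm:support}
A $\theta$-stable sheaf on $mX$ is an $\lO_X$-module.
\end{lemma}
\begin{proof}
Tensoring by $\lO_S(X)$ preserves classes, since $X\cdot C_i=0$. So $F$ and
$F(X)$ are both $\theta$-stable, and $\sigma_F$ is zero or invertible. It is not
invertible, because the composite $F\to F(mX)$ is zero.
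\end{proof}

\begin{lemma}\label{lmm:criterion}
Let $\Phi$ be an autoequivalence of $\lD$ such that
$w_{\theta'}(\Phi F)=\kappa\,w_\theta(F)$ for all $F$, with a constant
$\kappa>0$. Assume that
$$\Phi\lA^+_\theta\subset\lD^{\le0},\quad \Phi\lA^-_\theta\subset\lD^{\ge0},\quad
\Phi^{-1}\lA^+_{\theta'}\subset\lD^{\le0},\quad
\Phi^{-1}\lA^-_{\theta'}\subset\lD^{\ge0}.$$
Then $\Phi$ restricts to an equivalence between the categories of
$\theta$-semistable and $\theta'$-semistable sheaves.
\end{lemma}
\begin{proof}
Let $F$ be $\theta$-semistable. Then $F'=\Phi F$ is a sheaf and
$w_{\theta'}(F')=0$. On the subsheaves of $F'$ the function $w_{\theta'}$ is
bounded above and takes values in a discrete subgroup of $\cQ$. So it attains its
maximum at some $U\subset F'$. By maximality, $U\in\lA^+_{\theta'}$ and
$F'/U\in\lA^-_{\theta'}$. In the triangle
$$\Phi^{-1}U\to F\to\Phi^{-1}(F'/U)$$
the first term lies in $\lD^{\le0}$ and the last one in $\lD^{\ge0}$. The long
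exact sequence shows that $\Phi^{-1}U$ is a subsheaf of $F$. Therefore
$w_{\theta'}(U)\le0$, and $F'$ is $\theta'$-semistable. The same argument applies
to $\Phi^{-1}$.
\end{proof}

\section{Reduction to rank one}\label{sec:red}

\begin{definition}
We write $\theta\sim\theta'$ if there are an equivalence
$\Phi:\lC_\theta\to\lC_{\theta'}$ and an isometry $g$ of $\Lambda$ such that
$g(\ker w_\theta)=\ker w_{\theta'}$ and $[\Phi F]=g[F]$ for all $F\in\lC_\theta$.
\end{definition}

\begin{lemma}\label{lmm:shift}
If $e\in\cZ^n$, then $\theta\sim\theta+e$.
\end{lemma}
\begin{proof}
A local function that restricts to a uniformizer at a general point of $C_i$
defines a Cartier divisor on $X$ supported at this point. It has degree $1$ on
$C_i$ and degree $0$ on the other components. So there is a line bundle $L$ of
multidegree $e$. Tensoring by $L$ acts on $\Lambda$ by
$(D,\chi)\mapsto(D,\chi+e(D))$, hence $w_{\theta+e}(F\ts L)=w_\theta(F)$.
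\end{proof}

We recall the spherical twists \cite[Proposition 2.10]{ST}, which are defined over
any field. Let $E$ be either $\lO_{C}(-1)\in D^b(S)$ for a $(-2)$-curve $C$, or
$\lO\in D^b(X)$. Then there is an autoequivalence $T_E$ with triangles
\begin{equation}\label{eq:triangles}
\RHom(E,F)\ts E\to F\to T_EF,\qquad T_E^{-1}F\to F\to\RHom(F,E)^*\ts E,
\end{equation}
given by evaluation and coevaluation. For $E=\lO$ see also
\cite[Section 1.1]{HLST}.

\begin{proposition}\label{prp:reflection}
We have $\theta\sim s_i\theta$ for all $\theta$ and $i$. Consequently
$\theta\sim\gamma\theta$ for all $\gamma\in G$.
\end{proposition}
\begin{proof}
We may assume that $n>1$. As $s_i$ is linear and preserves $\cZ^n$, Lemma
\ref{lmm:shift} allows us to assume that $0\le\theta_i<1$. If $\theta_i=0$, then
$s_i\theta=\theta$. So let $0<\theta_i<1$, and put $\theta'=s_i\theta$, $C=C_i$,
$E=\lO_C(-1)$. We have
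\begin{equation}\label{eq:weights}
w_\theta(\lO_C(a))=a+1-\theta_i,\qquad w_{\theta'}(\lO_C(a))=a+1+\theta_i.
\end{equation}
We first work with all sheaves on $S$ supported in $X$. Since $[E]=(C,0)$ and
$\chi(E,F)=-C\cdot c(F)$, the functor $T_E$ acts on $\Lambda$ by the isometry
$(D,\chi)\mapsto(s_iD,\chi)$. Thus $w_{\theta'}(T_EF)=w_\theta(F)$.

Let $F$ be a sheaf. By \eqref{eq:triangles} and Serre duality on $S$, the
complexes $T_E^{\pm1}F$ have cohomology only in degrees $-1,0,1$, and
\begin{align*}
\lH^{-1}(T_EF)&=\ker(\Hom(E,F)\ts E\to F),\\
\lH^{1}(T_EF)&=\Hom(F,E)^*\ts E,\\
\lH^{-1}(T_E^{-1}F)&=\Hom(E,F)\ts E,\\
\lH^{1}(T_E^{-1}F)&=\operatorname{coker}(F\to\Hom(F,E)^*\ts E).
\end{align*}
Let us check the four conditions of Lemma \ref{lmm:criterion}, using
\eqref{eq:weights}.

Every nonzero subsheaf of $E$ has $w_\theta<0$. So $\Hom(F,E)=0$ for
$F\in\lA^+_\theta$.

Every nonzero quotient of $E$ has $w_{\theta'}>0$. So $\Hom(E,F)=0$ for
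$F\in\lA^-_{\theta'}$.

Let $F\in\lA^-_\theta$, and let $I\subset F$ be the image of the evaluation. It is
a direct sum of a torsion sheaf on $C$ and of sheaves $\lO_C(a)$ with $a\ge-1$.
All summands have $w_\theta\le0$, so $I$ is a sum of copies of $E$. As
$\Hom(E,I)=\Hom(E,F)$, the evaluation is injective.

Let $F\in\lA^+_{\theta'}$, and let $I$ be the image of the coevaluation. It is a
direct sum of sheaves $\lO_C(a)$ with $a\le-1$. All summands have
$w_{\theta'}\ge0$, so $I$ is a sum of copies of $E$. As $\Hom(I,E)=\Hom(F,E)$, the
coevaluation is surjective.

Hence $T_E$ identifies the $\theta$-semistable and the $\theta'$-semistable
sheaves supported in $X$. It remains to show that such a sheaf $F$ is an
$\lO_X$-module if and only if $F'=T_EF$ is. There is an exact sequence
$$0\to E^{\oplus a}\to F\to F'\to E^{\oplus b}\to0,$$
and we have seen that $\Hom(F,E)=\Hom(E,F')=0$. Note that $E(X)\simeq E$. If
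$\sigma_F=0$, then by naturality $\sigma_{F'}$ factors through a map
$E^{\oplus b}\to F'(X)$, so it vanishes. If $\sigma_{F'}=0$, then $\sigma_F$
factors through a map $F\to E(X)^{\oplus a}$, so it vanishes.
\end{proof}

From now on $\lA=\Coh X$ and $T=T_\lO$. The functor $T$ acts on $\Lambda$ by the
isometry $(D,\chi)\mapsto(D-\chi X,\chi)$. For a sheaf $F$, we get from
\eqref{eq:serre} and \eqref{eq:triangles} the exact sequences
\begin{gather}
0\to\lH^{-1}(TF)\to H^0(F)\ts\lO\to F\to\lH^0(TF)\to H^1(F)\ts\lO\to0,
\label{eq:T}\\
0\to H^0(F)\ts\lO\to\lH^0(T^{-1}F)\to F\to H^1(F)\ts\lO\to\lH^1(T^{-1}F)\to0.
\label{eq:Tinv}
\end{gather}
The other cohomology sheaves of $T^{\pm1}F$ are zero. In \eqref{eq:Tinv} the map
from $F$ to $H^1(F)\ts\lO=\Hom(F,\lO)^*\ts\lO$ is the coevaluation.

\begin{lemma}\label{lmm:vanishing}
Let $\theta\ge0$ and $\ell=\theta(X)>0$.
\begin{enumerate}
\item If $F\in\lA^+_\theta$, then $H^1(F)=0$.
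\item Let $F\in\lA^-_\theta$ and $K=\lH^{-1}(TF)$. If $\ell<1$, then $K=0$. If
$\ell=1$, then $\theta(c(K))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $w_\theta(\lO)=-\ell<0$. A nonzero proper subsheaf $I\subset\lO$ has
$H^0(I)=0$ and, by \eqref{eq:serre}, $H^1(I)\ne0$. So $w_\theta(I)<0$ as well.
Therefore $H^1(F)^*=\Hom(F,\lO)=0$.

(2) Let $I\subset F$ be the subsheaf generated by the global sections. A nonzero
map from a globally generated sheaf to $\lO$ is nonzero on some section, so it
splits because $H^0(\lO)=k$. Hence $I\simeq\lO^{\oplus a}\oplus I_0$, where $I_0$
is globally generated and $H^1(I_0)^*=\Hom(I_0,\lO)=0$. The sheaf $K$ is the
kernel of $H^0(I_0)\ts\lO\to I_0$. Thus $c(I_0)=h^0(I_0)X-c(K)$ and
$$0\ge w_\theta(I_0)=(1-\ell)h^0(I_0)+\theta(c(K)).$$
For $\ell\le1$ both terms on the right are non-negative, and the claim follows.
\end{proof}

\begin{proposition}\label{prp:twist}
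Let $\theta\ge0$ and $0<\ell=\theta(X)<1$. Then $\theta\sim\theta/(1-\ell)$.
\end{proposition}
\begin{proof}
Put $\theta'=\theta/(1-\ell)$. Then
$$w_{\theta'}(D-\chi X,\chi)=\chi+\frac{\ell\chi-\theta(D)}{1-\ell}
=\frac{w_\theta(D,\chi)}{1-\ell}.$$
We always have $T\lA\subset\lD^{\le0}$ and $T^{-1}\lA\subset\lD^{\ge0}$. Lemma
\ref{lmm:vanishing}(2) gives $T\lA^-_\theta\subset\lD^{\ge0}$. Lemma
\ref{lmm:vanishing}(1) and \eqref{eq:Tinv} give
$T^{-1}\lA^+_{\theta'}\subset\lD^{\le0}$. So Lemma \ref{lmm:criterion} applies.
\end{proof}

We can now run the Euclidean algorithm.

\begin{proposition}\label{prp:euclid}
Let $\theta(X)=d/r$ with $r>0$ and $\gcd(r,d)=1$. Then $\theta\sim r\theta$.
\end{proposition}
\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Let $r>1$. Since some $m_i$
equals $1$, there is $e\in\cZ^n$ such that $(\theta+e)(X)=d'/r$ with $0<d'<r$ and
$\gcd(r,d')=1$. Choose $\gamma\in W$ such that $\theta'=\gamma(\theta+e)\ge0$. By
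Propositions \ref{prp:reflection} and \ref{prp:twist},
$$\theta\sim\theta'\sim\theta'':=\frac{r\theta'}{r-d'},\qquad
\theta''(X)=\frac{d'}{r-d'}.$$
The last fraction is reduced and its denominator is smaller than $r$. By
induction and Proposition \ref{prp:reflection},
$$\theta''\sim(r-d')\theta''=r\theta'=\gamma(r\theta+re)\sim r\theta.\qedhere$$
\end{proof}

\section{Classification of semistable sheaves}\label{sec:class}
By the previous section, $\theta\sim r\theta\sim\eta$, where $\eta\ge0$ and
$\eta(X)=1$. The set $J=\{i\mid\eta_i=0\}$ is a proper subset of $\{1,\dots,n\}$.
Let $\lA_J$ be the category of sheaves $F$ on $X$ with $\eta(c(F))=0$. These are
the sheaves supported on the union of $X_J$ and a finite set. The category $\lA_J$
is closed under subsheaves and quotients and does not contain $\lO$.

\begin{definition}
Let $\lP_J\subset D^b(X)$ be the full subcategory of complexes $P$ with cohomology
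only in degrees $-1$ and $0$, such that $K=\lH^{-1}(P)$ and $Q=\lH^0(P)$ lie in
$\lA_J$, $H^1(Q)=0$, and $H^1(K')\ne0$ for every nonzero subsheaf $K'\subset K$.
\end{definition}

\begin{proposition}\label{prp:perverse}
The functor $T$ induces an equivalence $\lC_\eta\simeq\lP_J$.
\end{proposition}
\begin{proof}
Since $\eta(X)=1$, for every $F$ we have
\begin{equation}\label{eq:weta}
w_\eta(F)=-\eta(c(TF)).
\end{equation}
Let $F\in\lC_\eta$, $K=\lH^{-1}(TF)$ and $Q=\lH^0(TF)$. By Lemma
\ref{lmm:vanishing}, $H^1(F)=0$ and $K\in\lA_J$. Then $Q\in\lA_J$ by
\eqref{eq:weta}. By \eqref{eq:T}, $Q$ is a quotient of $F$, so $H^1(Q)=0$. A
nonzero subsheaf $K'\subset K\subset H^0(F)\ts\lO$ has a nonzero map to $\lO$, so
$H^1(K')\ne0$. Hence $TF\in\lP_J$.

Conversely, let $P\in\lP_J$ have the cohomology sheaves $K$ and $Q$. We first show
that $T^{-1}P$ is a sheaf. By \eqref{eq:Tinv}, $T^{-1}Q$ is a sheaf. So it is
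enough to prove that $\lH^0(T^{-1}K)=0$, that is, that $H^0(K)=0$ and the
coevaluation of $K$ is injective.

A section of $K$ generates a quotient $K'$ of $\lO$ different from $\lO$. Nonzero
endomorphisms of $\lO$ are injective, so $H^1(K')^*=\Hom(K',\lO)=0$ and $K'=0$.
Thus $H^0(K)=0$.

Now let $K'$ be the kernel of the coevaluation. The sheaf $K/K'$ is contained in a
trivial bundle. It has no nonzero sections, since such a section would generate a
copy of $\lO$ in a sheaf from $\lA_J$. By \eqref{eq:serre} we get
$\Ext^1(K/K',\lO)=0$. Hence every map $K'\to\lO$ extends to $K$, and it is then
zero by the definition of $K'$. So $H^1(K')=0$ and $K'=0$.

We have shown that $F=T^{-1}P$ is a sheaf, and $w_\eta(F)=0$ by \eqref{eq:weta}.
Let $U\subset F$. Since $\lH^{-2}(T(F/U))=0$, the sheaf $\lH^{-1}(TU)$ embeds into
$K$ and lies in $\lA_J$. By \eqref{eq:weta},
$$w_\eta(U)=-\eta\bigl(c(\lH^0(TU))\bigr)\le0.$$
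Therefore $F\in\lC_\eta$.
\end{proof}

Every connected component of $X_J$ is a configuration of $(-2)$-curves of finite
type $ADE$. Its fundamental cycle $Z$ is the highest root. By Artin's results
\cite{Ar1,Ar2}, the contraction $\pi:S\to Y$ exists, the cycles $Z$ are its
one-dimensional fibres, and $X=\pi^*\bar X$ because $X\cdot C_j=0$.

\begin{proposition}\label{prp:mckay}
There is an equivalence $\lP_J\simeq\bigoplus_{y\in\bar X}\fl A_y$. The simple
objects of $\lP_J$ are
\begin{enumerate}
\item the skyscraper sheaves $\lO_x$ with $x\in X\setminus X_J$, of class $(0,1)$;
\item the sheaves $\lO_{C_j}(-1)$ with $j\in J$, of class $(C_j,0)$;
\item the complexes $\omega_Z[1]$, of class $(-Z,1)$, one for each connected
component of $X_J$.
\end{enumerate}
\end{proposition}
\begin{proof}
An object of $\lP_J$ is supported on finitely many fibres of $\pi$. So $\lP_J$ is
the direct sum of the categories $\lP_y$ of objects supported on $\pi^{-1}(y)$. If
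$\pi^{-1}(y)$ is a point $x$, then $\lP_y=\fl\widehat\lO_{X,x}=\fl A_y$.

Let $\pi^{-1}(y)=Z$. Put $\hat S=S\times_Y\Spec R$, and let
$\iota:\hat X\to\hat S$ be the divisor $t=0$. The bounded derived category with
support on $Z$ depends only on the formal neighbourhood of $Z$, so we may regard
$\lP_y$ as a subcategory of $D^b(\hat X)$.

Let ${}^0\Per\subset D^b(\hat S)$ be the category of complexes $P$ with cohomology
in degrees $-1,0$, such that $H^1(\lH^0(P))=0$ and $H^1(K')\ne0$ for all nonzero
$K'\subset\lH^{-1}(P)$. We use the following results of Van den Bergh
\cite[Sections 3.2, 3.4, 3.5]{VdB}, which hold in any characteristic. There is a
tilting bundle $\lN$ on $\hat S$ such that $\RHom(\lN,-)$ identifies ${}^0\Per$
with the category of finitely generated modules over $B=\End(\lN)$. The simple
objects of ${}^0\Per$ are $\omega_Z[1]$ and the sheaves $\lO_{C_j}(-1)$ with
$C_j\subset Z$. One can take for $\lN$ the dual of the sum of the bundles attached
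by Artin and Verdier \cite{AV} to the indecomposable reflexive $R$-modules, and
then $B\simeq\End_R(M)$.

The bundle $\iota^*\lN$ generates the derived category of quasi-coherent sheaves
on $\hat X$, because
\begin{equation}\label{eq:adj}
\RHom(\iota^*\lN,P)=\RHom(\lN,\iota_*P)
\end{equation}
and $\iota_*P=0$ only for $P=0$. The complex $\RHom(\iota^*\lN,\iota^*\lN)$ is the
cone of $t:B\to B$. As $B$ is torsion-free over $R$, this cone is $B/tB=A_y$. So
$\iota^*\lN$ is a tilting bundle, and by \cite{Ke} the functor \eqref{eq:adj} is
an equivalence onto the derived category of $A_y$-modules.

A complex $P$ is sent to a module of finite length if and only if $\iota_*P$ lies
in ${}^0\Per$ and is supported on $Z$. This is a condition on the cohomology
sheaves of $P$, and it says exactly that $P\in\lP_y$. Hence $\lP_y\simeq\fl A_y$.
Finally, every simple $B$-module is killed by $t$, so $A_y$ and $B$ have the same
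simple modules. The class of $\omega_Z[1]$ is $(-Z,1)$ since
$\chi(\omega_Z)=-\chi(\lO_Z)=-1$.
\end{proof}

Propositions \ref{prp:reflection}, \ref{prp:euclid}, \ref{prp:perverse} and
\ref{prp:mckay} together prove Theorem \ref{thm:main1}.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
All the assertions depend only on the stable sheaves and their classes. By Lemma
\ref{lmm:support} we may therefore assume that $m=1$. The equivalence
$\lC_\theta\simeq\lP_J$ acts on classes by an isometry $g$ of $\Lambda$. By
\eqref{eq:weta}, $g$ maps $\ker w_\theta$ onto $\{(D,\chi)\mid\eta(D)=0\}$.

If $D^2\ge-2$, then $D\ge0$ or $D\le0$. Otherwise $D=D_+-D_-$ with nonzero
effective divisors without common components, and then
$D^2\le D_+^2+D_-^2\le-4$. It follows that the nonzero elements of $\ker w_\theta$
with $D^2\ge-2$ form the set $\Sigma_\theta\sqcup(-\Sigma_\theta)$. It also follows
that $g$ maps this set onto $\Sigma_J\sqcup(-\Sigma_J)$, where $\Sigma_J$ consists
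of the pairs $(D,\chi)$ such that $D$ is zero or a root of the finite root system
spanned by the $C_j$, $j\in J$, and either $\chi>0$, or $\chi=0$ and $D>0$.

Every element of $\Sigma_J$ is a sum of classes of simple objects of $\lP_J$. This
is clear if $\chi=0$ or $D=0$. Otherwise $D$ is supported on one fundamental cycle
$Z$, we have $D+Z\ge0$, and
$$(D,\chi)=(-Z,1)+(D+Z,0)+(\chi-1)(0,1).$$
So the elements of $g^{-1}\Sigma_J$ are classes of nonzero pure sheaves. Hence
$g^{-1}\Sigma_J\subset\Sigma_\theta$, and therefore $g\Sigma_\theta=\Sigma_J$. The
isotropic elements of these two sets are the positive multiples of $v$ and of
$(0,1)$ respectively. Thus $gv=(0,1)$, and (1) follows from Proposition
\ref{prp:mckay}.

To prove (2), it remains to check that $(C_j,0)$ and $(-Z,1)$ are not sums of two
or more elements of $\Sigma_J$. This is clear for $(C_j,0)$. In such a
decomposition of $(-Z,1)$, one summand would be of the form $(D,1)$ and the others
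of the form $(D',0)$ with $D'>0$. Then $-D$ would be a root with $-D>Z$, which is
impossible because $Z$ is a highest root.

The first assertion of (3) holds because the classes of simple objects lie in
$\Sigma_J$ and generate it under addition. For the second one, write
$Z=\sum z_jC_j$. A semisimple object of class $(0,h)$ is a sum of exactly $h$
objects of the form $\lO_x$ or
$\omega_Z[1]\oplus\bigoplus_j\lO_{C_j}(-1)^{\oplus z_j}$. These objects correspond
bijectively to the closed points of $\bar X$.
\end{proof}

For example, let $X=2C_0+C_1+\dots+C_4$ be of type $I_0^*$, and let the
polarization have degree $1$ on each $C_i$. Then $r\theta=\frac d6(1,1,1,1,1)$, so
the category depends only on $d$ modulo $6$. For $d=0,1,2,3$ we can take $\eta$
equal to
$$(0,1,0,0,0),\qquad\tfrac16(1,1,1,1,1),\qquad\tfrac13(1,1,0,0,0),\qquad
\tfrac12(1,0,0,0,0).$$
The set $J$ has the type $D_4$, $\emptyset$, $3A_1$, $4A_1$, and there are $5$,
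$0$, $6$, $8$ stable sheaves of class different from $v$. For $d=3$ there are no
stable vector bundles, whatever $r$ is. Indeed, such a bundle $F$ has class $v$
and satisfies $\Ext^1(F,F)=\Hom(F,F)^*=k$. So it corresponds to a smooth point of
$X$, while all the points of $X\setminus X_J$ lie on the double component.

\section{Semistable chains and cycles}\label{sec:cyc}
Let $X$ be a cycle of $n\ge1$ projective lines, numbered in cyclic order. We extend
the sequence $\theta_j$ periodically to all $j\in\cZ$. For a multiple $N$ of $n$,
let $\nu:X_N\to X$ be the \'etale Galois covering by a cycle of $N$ lines. We
number its components by $\cZ/N$, so that the $j$-th one lies over $C_{j\bmod n}$.

Let $\ba=(a_{p+1},\dots,a_q)$ be a sequence of integers, and take $N>q-p$. Let $L$
be the line bundle of multidegree $\ba$ on the chain formed by the components
$p+1,\dots,q$ of $X_N$. We put $\lS(p,\ba)=\nu_*L$.

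Let $\ba=(a_1,\dots,a_N)$ be aperiodic, which means that it is not fixed by any
nontrivial cyclic shift by a multiple of $n$. Let $L$ be the line bundle on $X_N$
with multidegree $\ba$ and gluing parameter $\lambda\in k^*$. Let $F_m$ be the
indecomposable bundle of rank $m$ on $X_N$ that is an iterated extension of trivial
line bundles. We put $\lB(\ba,m,\lambda)=\nu_*(L\ts F_m)$.

These are all the indecomposable pure one-dimensional sheaves on $X$, and the only
isomorphisms between them come from shifting the indices by multiples of $n$ (see
\cite{DG}, and \cite{BBDG} for the description by direct images). Taking $p=0$ in
the second case, we define
$$x_j=\sum_{p<l\le j}(\theta_l-a_l).$$
For $n=1$ the following statement is equivalent to \cite[Theorem 1.1]{Mo}, which
was proved in characteristic zero.

\begin{theorem}\label{thm:cyc}
\begin{enumerate}
\item The sheaf $\lS(p,\ba)$ is $\theta$-semistable if and only if $x_q=1$ and
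$0\le x_j\le1$ for $p<j<q$. It is stable if and only if, moreover, all these
inequalities are strict.
\item The sheaf $\lB(\ba,m,\lambda)$ is $\theta$-semistable if and only if $x_N=0$
and $\max x_j-\min x_j\le1$. It is stable if and only if, moreover, $m=1$ and this
inequality is strict.
\end{enumerate}
\end{theorem}
\begin{proof}
The sheaf $\lB(\ba,m,\lambda)$ is an iterated extension of $m$ copies of
$\lB(\ba,1,\lambda)$, so we may assume that $m=1$. Let $\Gamma$ be the Galois group
of $\nu$. On $X_N$ we use the periodic extension of $\theta$, and we write $w$ for
$w_\theta$ on both curves. Then $w(\nu_*U)=w(U)$, $w(\nu^*V)=|\Gamma|\,w(V)$ and
$\nu^*\nu_*L=\bigoplus_{\gamma\in\Gamma}\gamma^*L$.

If $\nu_*L$ is (semi)stable, then so is $L$, because its subsheaves push forward to
subsheaves. If $L$ is semistable, then so is $\nu^*\nu_*L$, and hence so is
$\nu_*L$. Assume that $L$ is stable. The sheaves $\gamma^*L$ are pairwise
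non-isomorphic, since they have different supports or different multidegrees. A
nonzero subsheaf of $\nu_*L$ with $w=0$ pulls back to a nonzero $\Gamma$-invariant
sum of some of them, which must be the whole sum. So $\nu_*L$ is stable.

It remains to decide when $L$ is (semi)stable. It suffices to test the largest
subsheaves supported on the proper subchains, formed by the components
$i+1,\dots,j$. Such a subsheaf has $w=x_i-x_j+1-\epsilon$, where $\epsilon$ is the
number of points in which the subchain meets the rest of the support of $L$.

In the first case $w(L)=1-x_q$. If $x_q=1$, the subsheaves above have $w=-x_j$ for
$i=p$, $w=x_i-1$ for $j=q$, and $w=x_i-x_j-1$ otherwise. In the second case
$w(L)=-x_N$. If $x_N=0$, then $x_j$ is periodic and $w=x_i-x_j-1$ for every proper
subchain. Both assertions follow.
\end{proof}

These inequalities can be solved explicitly. Define $\tau_j$ by $\tau_0=0$ and
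$\tau_j-\tau_{j-1}=\theta_j$. Let $I_p=\{j>p\mid\tau_j-\tau_p\in\cZ\}$, and let
$n_p$ be the number of $j\in\{1,\dots,n\}$ such that $r(\tau_j-\tau_p)\in\cZ$.

\begin{corollary}
For a fixed $p$, the $\theta$-semistable sheaves $\lS(p,\ba)$ are in bijection with
the finite words in the letters $0,1$. The only stable one corresponds to the empty
word. Hence there are exactly $n$ stable sheaves that are not locally free. The
number of indecomposable semistable sheaves of class $hv$ that are not locally free
equals $\sum_{p=1}^n2^{hn_p-1}$.
\end{corollary}
\begin{proof}
To give $\ba$ is the same as to give numbers $x_j\in\tau_j-\tau_p+\cZ$ for
$p<j\le q$. Semistability means that $q\in I_p$, that $x_q=1$, that $x_j$ is the
fractional part of $\tau_j-\tau_p$ for $j\notin I_p$, and that $x_j\in\{0,1\}$ for
$j\in I_p$, $j<q$. The latter values form the word, and its length determines $q$.
The class is $hv$ if and only if $q=p+hrn$. Since $\tau_{j+n}=\tau_j+d/r$, any $rn$
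consecutive integers greater than $p$ contain exactly $n_p$ elements of $I_p$. So
in this case the word has length $hn_p-1$.
\end{proof}

The semistable sheaves $\lB(\ba,m,\lambda)$ are obtained in the same way. They
require that $rn$ divides $N$. If $x_j$ attains its minimum at $j=p$, then
$x_j-x_p$ is the fractional part of $\tau_j-\tau_p$ for $j\notin I_p$, and it is
$0$ or $1$ for $j\in I_p$. These values form a periodic word, and the stable bundles
are those for which $m=1$ and the word consists of zeros.

\section{Non-planar curves}\label{sec:nonplanar}
Let $X$ be a connected reduced projective Gorenstein curve with
$\omega_X\simeq\lO_X$. By \cite[Lemma 3.3]{Sm}, $X$ is smooth, or is a cycle of
projective lines, or has an elliptic $n$-fold point whose normalization consists of
$n$ projective lines. For $n\le3$ the latter curves are of types $II$, $III$, $IV$.
So if the singularities of $X$ are planar, then $X$ is a Kodaira curve and Theorem
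\ref{thm:main1} applies.

Otherwise $X=C_1\cup\dots\cup C_n$ with $n\ge4$, and the lines $C_i$ meet in a
single point $z$. This singularity is analytically a union of $n$ lines through the
origin of $\mathbb A^{n-1}$, any $n-1$ of which are linearly independent. The local
ring at $z$ contains all the functions on the normalization that vanish to order two
on every branch. We put $E_i=\lO_{C_i}(-1)$.

\begin{lemma}\label{lmm:zero}
Every stable sheaf $F\in\lC_0$ is locally free or is isomorphic to some $E_i$.
\end{lemma}
\begin{proof}
Assume the contrary, and let $\mathfrak m\subset\lO_{X,z}$ be the maximal ideal.
Write $F_z=\lO_{X,z}^{\oplus a}\oplus F'$, where $F'\ne0$ has no free summands. Over
a singular one-dimensional Gorenstein local ring, a torsion-free module without free
summands is a module over $\End(\mathfrak m)$ (see \cite[Section 7]{Bas}). Choose
$i$ such that $F'$ has positive rank on $C_i$. Let $u$ be a uniformizer of $C_i$ at
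$z$, extended by zero to the other branches. Then $u^2\in\lO_{X,z}$ and
$u\in\End(\mathfrak m)$.

Let $U$ be the largest subsheaf of $F$ supported on $C_i$, and let $V$ be the
quotient of $F|_{C_i}$ by its torsion. These are vector bundles of the same rank
$r_i>a$ on $C_i$, and $U\to V$ is an isomorphism outside $z$. At $z$, its cokernel is
killed by $u^2$ on the first summand of $F_z$ and by $u$ on the second one. Hence
$$\chi(V)-\chi(U)\le2a+(r_i-a)<2r_i.$$
On the other hand, $F$ is stable and $F\not\simeq E_i$. So every line bundle summand
of $U$ has $\chi\le-1$, and every line bundle summand of $V$ has $\chi\ge1$. This
gives $\chi(V)-\chi(U)\ge2r_i$, a contradiction.
\end{proof}

The next proposition completes the proof of Theorem \ref{thm:main3}.

\begin{proposition}
Let $n\ge4$ and $\theta=(\frac12,\frac12,\frac12,0,\dots,0)$, so that $r=2$. Then
$\lC_\theta$ is not equivalent to $\lC_{2\theta}$.
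\end{proposition}
\begin{proof}
Tensoring by a line bundle gives $\lC_{2\theta}\simeq\lC_0$. Consider the following
property of an abelian category.
\begin{itemize}
\item[$(*)$] If $F,F_1,F_2$ are pairwise non-isomorphic simple objects with
$\Ext^1(F_1,F)\ne0$ and $\Ext^1(F_2,F)\ne0$, then $\Ext^1(F_1,F_2)\ne0$.
\end{itemize}
Our categories are closed under extensions, so we may compute $\Ext^1$ on $X$.

The category $\lC_0$ satisfies $(*)$. By Serre duality, a stable vector bundle has no
extensions with other stable sheaves of $\lC_0$, in either order. So by Lemma
\ref{lmm:zero} the three objects in $(*)$ are among the $E_i$. For $i\ne j$, a line
bundle of bidegree $(-1,0)$ on $C_i\cup C_j$ is a non-split extension of $E_i$ by
$E_j$.

In $\lC_\theta$ we take $F=E_4$, $F_1=\lO_{C_1\cup C_2}$ and $F_2=\lO_{C_1\cup C_3}$.
The sheaves $F_1$ and $F_2$ have $\chi=1$, and their proper subsheaves have
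$\chi\le0$. It follows that all three sheaves are $\theta$-stable. Since $n\ge4$, any
three of the branches at $z$ form a union of coordinate axes. So there are non-split
sequences
$$0\to E_4\to\lO_{C_1\cup C_j\cup C_4}\to\lO_{C_1\cup C_j}\to0,\qquad j=2,3.$$
Let us show that $\Ext^1(F_1,F_2)=0$. An extension of $F_1$ by $F_2$ is pure and $X$
is reduced, so the extension is a sheaf on $X'=C_1\cup C_2\cup C_3$. The sequence
$0\to E_3\to\lO_{X'}\to F_1\to0$ gives an exact sequence
$$\Hom(\lO_{X'},F_2)\to\Hom(E_3,F_2)\to\Ext^1_{X'}(F_1,F_2)\to H^1(F_2)=0.$$
The largest subsheaf of $F_2$ supported on $C_3$ is $E_3$, so $\Hom(E_3,F_2)=k$. The
projection $\lO_{X'}\to F_2$ is nonzero on $E_3$, so the first map is surjective.
Thus $\Ext^1(F_1,F_2)=0$, and $\lC_\theta$ does not satisfy $(*)$.
\end{proof}

\end{document}
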